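\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-nonum}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\K{\mathbb{K}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\G{\mathcal{G}}
\def\p{\mathfrak{p}}
\def\bb{\mathfrak{b}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Res}{Res}

\title{Tensor product surfaces and fat basepoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_U\subseteq\P^3$ be the tensor product surface parameterized by a four-dimensional space $U$ of forms of bidegree $(a,b)$. If $U$ has no basepoints, a single determinant gives the implicit equation of $X_U$. Since the work of Sederberg and Chen on moving planes and quadrics, it has been asked whether such a formula survives when there are basepoints. We prove that it does for ordinary basepoints of any number, multiplicity and position, provided that the associated fat point scheme is cut out in bidegree $(a,b)$. The matrix has linear and quadratic entries, and there is no extraneous factor. The same argument expresses the residual resultant of a fat point scheme as one determinant. We also show that a single non-ordinary basepoint can rule out every formula of this kind.
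\end{abstract}

\maketitle

\section{Introduction}

Surfaces in geometric modeling are usually given by parameterizations, while intersection and membership problems are easier to solve with an equation. The passage from the first description to the second is the \textit{implicitization problem}. The most useful answer is a square matrix whose determinant is the equation, since such a matrix is much smaller than the expanded polynomial and reduces geometric questions to linear algebra.

We study this problem for \textit{tensor product surfaces}. Let $\K$ be an algebraically closed field, and let $R=\K[s,t,u,v]$ be the bigraded coordinate ring of $\P^1\times\P^1$. A subspace $U\subseteq R_{a,b}$ with basis $p_0,\ldots,p_3$ defines a map $\phi_U:\P^1\times\P^1\dashrightarrow\P^3$. We suppose that its closed image $X_U$ is a surface, with irreducible equation $F$. If $U$ has no basepoints, then $F^{\deg\phi_U}$ is the determinant of a $2ab\times 2ab$ matrix of syzygies \cite{Botbol11,CGZ00}. Duarte and Schenck \cite{DS16} and Weaver \cite{Weaver25,Weaver26} construct this matrix explicitly from one singly graded syzygy, and the first question left open in \cite{Weaver26} concerns basepoints.

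The general form of that question goes back to Sederberg and Chen \cite{SC95}. They found experimentally that, even with complicated basepoints, linear and quadratic relations on $p_0,\ldots,p_3$ can be arranged in a square matrix with determinant $F$. The problem of explaining this is posed in \cite[\S6]{CGZ00} and \cite[\S6]{Cox01}. Square matrices are obtained in \cite{AHW05,BC21,BCD03} for basepoints that are local complete intersections, under further hypotheses on the syzygies. For more complicated basepoints the usual matrices acquire extraneous factors \cite{BCJ09} or lose rank. Chen and Wang \cite{CW26} have recently treated arbitrary basepoints, obtaining $F^{\deg\phi_U}$ as the greatest common divisor of the maximal minors of a rectangular matrix. They prove that this matrix is square only under additional hypotheses, including the vanishing of a space of syzygies.

Here we obtain a square matrix for basepoints of arbitrary multiplicity, with no hypothesis on the syzygies of $U$. Call a basepoint $P$ \textit{ordinary of multiplicity $m$} if $p_0,\ldots,p_3$ vanish to order at least $m$ at $P$ and the degree $m$ parts of their Taylor expansions have no common linear factor. Equivalently, one blowup resolves $\phi_U$ at $P$. If the basepoints $P_1,\ldots,P_n$ are ordinary of multiplicities $m_1,\ldots,m_n$, write $Z=m_1P_1+\cdots+m_nP_n$ for the fat point scheme and $I_Z$ for its ideal. For $J\subseteq\{1,\ldots,n\}$, let $Z_J$ be obtained from $Z$ by lowering $m_i$ by one for each $i\in J$. The following statement collects Theorems \ref{splitting theorem}, \ref{main theorem}, \ref{resultant theorem} and \ref{counterexample}.

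\begin{thm-nonum}
Assume that the basepoints of $U$ are ordinary and that $(I_Z)_{a,b}$ cuts out $Z$ as a scheme. Put $d=2ab-\sum m_i^2$.
\begin{enumerate}
\item[(i)] There is a subset $J$ such that both $Z_J$ and $Z_{J^c}$ impose independent conditions on $R_{a-1,b-1}$.
\item[(ii)] The polynomial $F^{\deg\phi_U}$ is the determinant of a matrix of size at most $d$ whose entries are linear and quadratic forms.
\item[(iii)] The residual resultant of three forms in $(I_Z)_{a,b}$, raised to the degree of the map defined by $(I_Z)_{a,b}$, is the determinant of a matrix with one Sylvester block and one B\'ezout block.
\end{enumerate}
On the other hand, for each $d\geq5$ there is a birationally parameterized tensor product surface of degree $d$, with a single non-ordinary basepoint, whose equation is not the determinant of any matrix of linear and quadratic forms. In fact, any matrix without constant terms that has this determinant has an entry of degree at least $d-2$.
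\end{thm-nonum}

Thus the method of Sederberg and Chen cannot work for all surfaces, whatever blending functions are used and whatever fixed bound is placed on the degrees of the moving surfaces. The positive part applies to every fat point scheme $Z$, every bidegree in which $Z$ is cut out and $d>0$, and every $U$ whose basepoints are exactly the assigned ones. The scheme $Z$ may be very far from imposing independent conditions. We do not know whether the hypothesis on $(I_Z)_{a,b}$ can be dropped for ordinary basepoints. The proofs work in every characteristic and carry over to triangular and toric parameterizations.

The matrix in (ii) consists of relations whose coefficients vanish to prescribed orders at the basepoints. Restricting coefficients in this way is an idea of Zheng, Sederberg, Chionh and Cox \cite{ZSCC03}, developed in \cite{CW26}. The passage from cohomology vanishing to determinants is standard \cite{Beauville00,ESW03}. The new ingredient is (i): the orders of vanishing must in general be chosen \textit{differently} at different basepoints, and a correct choice can be made one point at a time. For simple basepoints, (i) is reminiscent of the classical splitting of a self-associated set of points into two bases; see \cite{EP00}.

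Section \ref{prelim section} fixes notation. Section \ref{splitting section} proves (i), and Sections \ref{determinant section} and \ref{resultant section} derive (ii) and (iii) from it. The counterexample is in Section \ref{counterexample section}, and Section \ref{questions section} lists what remains open.

\section{Preliminaries}\label{prelim section}

\subsection{Moving surfaces and determinantal formulas}

Let $S=\K[x_0,x_1,x_2,x_3]$ act on $R$ through $x_j\mapsto p_j$. A relation $\sum q_j(p_0,\ldots,p_3)g_j=0$ with $q_j\in S$ and $g_j\in R$ is called a \textit{moving surface} following $\phi_U$, with \textit{blending functions} $g_j$. It is a \textit{moving plane} or a \textit{moving quadric} if the $q_j$ are linear or quadratic. We record relations as rows, so the cokernel of a matrix means the quotient by its rows.

A \textit{determinantal formula} for a polynomial in $S$ is a square matrix with entries in $(x_0,\ldots,x_3)$ whose determinant is that polynomial, up to a nonzero scalar. Constant terms must be excluded, as every polynomial is the determinant of some matrix of linear forms and constants.

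\begin{lemma}\label{power lemma}
Let $\Theta$ be a square matrix over $S$ whose cokernel is annihilated by an irreducible polynomial $F$. Then $\det\Theta$ is a power of $F$, up to a nonzero scalar.
\end{lemma}

\begin{proof}
There is a matrix $\Theta'$ with $\Theta'\Theta=F\cdot\mathrm{Id}$, so $\det\Theta$ divides a power of $F$.
\end{proof}

\subsection{Blowing up the basepoints}

Let $\sigma:Y\to\P^1\times\P^1$ be the blowup at distinct points $P_1,\ldots,P_n$, with exceptional curves $E_1,\ldots,E_n$. We write line bundles additively, abbreviate $H^j(Y,L)$ to $H^j(L)$, and call $L$ \textit{acyclic} if $H^j(L)=0$ for all $j\geq0$. For $J\subseteq\{1,\ldots,n\}$ put $E_J=\sum_{i\in J}E_i$.

We use Serre duality, Riemann--Roch, and the following facts from \cite[V.3]{Hartshorne}. Pullback by $\sigma$ preserves the cohomology of line bundles. The canonical class is $K_Y=\sigma^*\O(-2,-2)+\sum E_i$. For $k_i\geq0$, the sections of $\sigma^*\O(a,b)-\sum k_iE_i$ are the forms in $R_{a,b}$ vanishing to order at least $k_i$ at each $P_i$. The restriction of such a section to $E_i\cong\P^1$ is the degree $k_i$ part of its Taylor expansion at $P_i$.

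\section{Splitting the basepoints}\label{splitting section}

The following hypotheses are in force until the end of Section \ref{resultant section}.

\begin{set}\label{setting}
Let $Z=m_1P_1+\cdots+m_nP_n$ with $m_i\geq1$, let $W=(I_Z)_{a,b}$, and let $U\subseteq W$ have basis $p_0,\ldots,p_3$. Assume that
\begin{enumerate}
\item[(a)] $W$ generates the ideal of $Z$ locally at each $P_i$;
\item[(b)] the basepoints of $U$ are $P_1,\ldots,P_n$, each $P_i$ is ordinary of multiplicity $m_i$, and $X_U$ is a surface.
\end{enumerate}
Put $H=\sigma^*\O(a,b)-\sum m_iE_i$ and $d=H^2=2ab-\sum m_i^2$.
\end{set}

We have $W=H^0(H)$. By Nakayama's lemma, (a) says that
\begin{equation}\label{surjectivity}
H^0(H)\longrightarrow H^0(E_i,H)\cong H^0(\O_{\P^1}(m_i))\quad\text{is surjective for every }i.
\end{equation}
Condition (b) says that $U$ defines a generically finite morphism $\pi:Y\to X_U$ with $\pi^*\O(1)=H$. Hence
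\begin{equation}\label{degree formula}
d=\deg\phi_U\cdot\deg F>0.
\end{equation}

\begin{rem}
Condition (a) does not involve $U$. It holds whenever $I_Z$ is generated, up to saturation, in bidegrees at most $(a,b)$. In that case, if $d>0$, a general four-dimensional subspace of $W$ satisfies (b). Both conditions are automatic when $X_U$ is a surface and the base scheme of $U$ is itself a fat point scheme.
\end{rem}

For $J\subseteq\{1,\ldots,n\}$ define
\[
N_J=\sigma^*\O(-1,-1)+E_J,\qquad
r_J=ab-\deg Z_J=ab-\sum_{i\in J}\binom{m_i}{2}-\sum_{i\notin J}\binom{m_i+1}{2}.
\]
Then $H^0(N_J+H)=(I_{Z_J})_{a-1,b-1}$, and
\begin{equation}\label{duality}
N_J+N_{J^c}=K_Y,\qquad r_J+r_{J^c}=d.
\end{equation}

\begin{lemma}\label{basic lemma}
For every $J$, the following hold.
\begin{enumerate}
\item[(i)] The line bundle $N_J$ is acyclic.
\item[(ii)] We have $H^0(N_J+kH)=0$ for $k\leq0$ and $H^2(N_J+kH)=0$ for $k\geq0$.
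\item[(iii)] We have $\chi(N_J+kH)=d\binom{k}{2}+r_Jk$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $N_\emptyset$ is acyclic by the K\"unneth formula. For $i\notin J$, the quotient of $N_{J\cup\{i\}}$ by $N_J$ is $\O_{E_i}(-1)$, which has no cohomology. This gives (i) by induction. As $H$ is effective, (i) implies the first claim of (ii), and the second follows from the first by Serre duality and (\ref{duality}). Finally, (iii) is Riemann--Roch, since $\chi(N_J)=0$ and
\[
H\cdot(2N_J-K_Y)=\sum_{i\in J}m_i-\sum_{i\notin J}m_i=2r_J-d.\qedhere
\]
\end{proof}

\begin{defn}
A subset $J$ is \textit{admissible} if $H^1(N_J-H)=0$. It is a \textit{splitting} if both $J$ and $J^c$ are admissible.
\end{defn}

By Serre duality, $J$ is admissible exactly when $H^1(N_{J^c}+H)=0$. By Lemma \ref{basic lemma} this means that $h^0(N_{J^c}+H)=r_{J^c}$, that is, $Z_{J^c}$ imposes independent conditions on $R_{a-1,b-1}$. So admissibility is decided by the rank of an interpolation matrix.

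Since $H$ is globally generated, we may fix $h_1,h_2\in H^0(H)$ whose divisors have no common component. They meet in a scheme $\Gamma$ of length $d$, and for each line bundle $L$ there is a Koszul sequence
\begin{equation}\label{koszul two}
0\longrightarrow\O_Y(L-2H)\longrightarrow\O_Y(L-H)^{2}\longrightarrow\I_\Gamma(L)\longrightarrow0.
\end{equation}

\begin{lemma}\label{empty lemma}
The empty set is admissible.
\end{lemma}

\begin{proof}
Take $L=N_\emptyset+H$ in (\ref{koszul two}). As $N_\emptyset$ is acyclic, we get $H^1(N_\emptyset-H)\cong H^0(\I_\Gamma(L))$. Suppose that a divisor $D\in|L|$ contains $\Gamma$. Distinct members of the pencil spanned by $h_1,h_2$ have no common component, so some member $C$ has no component in common with $D$. Then $\Gamma\subseteq C\cap D$ gives
\[
d\leq C\cdot D=H\cdot(N_\emptyset+H)=d-a-b,
\]
which is absurd.
\end{proof}

The next proposition is the heart of the paper. If a new point cannot be added to either of two admissible sets, we multiply the two obstructions together on a curve in $|H|$ and obtain a section that (\ref{surjectivity}) forbids.

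\begin{prop}\label{exchange}
Let $J$ and $J'$ be disjoint admissible sets, and let $i\notin J\cup J'$. Then at least one of $J\cup\{i\}$ and $J'\cup\{i\}$ is admissible.
\end{prop}

\begin{proof}
Write $E=E_i$, $m=m_i$, $L=N_J+E$ and $L'=N_{J'}+E$. Identify $E$ with $\P^1$, the restrictions of $L$ and $L'$ with $\O(-1)$, and that of $H$ with $\O(m)$. Suppose that there are nonzero classes $\xi\in H^1(L-H)$ and $\xi'\in H^1(L'-H)$.

\textit{Step 1: choice of a curve.} Since $H^1(N_J-H)=0$, the restriction map $H^1(L-H)\to H^1(E,\O(-m-1))$ is injective. So $\xi$ restricts to a nonzero class $\rho$, and likewise $\xi'$ restricts to a nonzero class $\rho'$. By Serre duality on $E$, the maps
\[
g\longmapsto g\rho,\qquad g\longmapsto g\rho'
\]
from $H^0(E,\O(m-1))$ to $H^1(E,\O(-2))\cong\K$ are both nonzero. Choose $g$ with $g\rho\neq0$ and $g\rho'\neq0$. Choose a point $y\in E$ with $g(y)\neq0$ and a nonzero linear form $\ell$ vanishing at $y$.

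By (\ref{surjectivity}) there is $h\in H^0(H)$ with $h|_E=\ell g$. Let $C$ be the divisor of $h$. It does not contain $E$, and the scheme $\Delta=C\cap E$ is the disjoint union of the reduced point $y$ and the zero scheme of $g$. For any line bundle $B$ on $Y$, the sequence given by multiplication by $h$ stays exact on $E$. Its connecting maps therefore form a commutative square
\begin{equation}\label{square}
\begin{CD}
H^0(C,B) @>{\partial}>> H^1(Y,B-H)\\
@VVV @VVV\\
H^0(\Delta,B) @>{\partial_E}>> H^1(E,B-H).
\end{CD}
\end{equation}

\textit{Step 2: two sections that do not vanish at $y$.} As $L$ is acyclic, there is $\gamma\in H^0(C,L)$ with $\partial\gamma=\xi$. By (\ref{square}) we have $\partial_E(\gamma|_\Delta)=\rho$. If $\gamma(y)=0$, then $g\cdot\gamma|_\Delta$ vanishes on both parts of $\Delta$. Connecting maps commute with multiplication by $g$, so this would give $g\rho=0$. Hence $\gamma(y)\neq0$. In the same way there is $\gamma'\in H^0(C,L')$ with $\gamma'(y)\neq0$.

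\textit{Step 3: their product.} Let $T$ be the sum of the curves $E_j$ with $j\notin J\cup J'\cup\{i\}$, and let $\tau$ be a section defining $T$. Then $\tau(y)\neq0$, and $L+L'+T=K_Y+E$ because $J$ and $J'$ are disjoint. Thus
\[
\omega=\gamma\gamma'\tau\in H^0(C,K_Y+E)
\]
has nonzero restriction to $\Delta$. Take $B=K_Y+E$ in (\ref{square}). Since $B|_E\cong\O(-2)$ has no sections, $\partial_E$ is injective. So $\partial\omega$ has nonzero image under the first map of the exact sequence
\[
H^1(K_Y+E-H)\longrightarrow H^1(E,\O(-m-2))\longrightarrow H^2(K_Y-H)\longrightarrow H^2(K_Y+E-H)\longrightarrow0.
\]
On the other hand, by Serre duality and (\ref{surjectivity}), the kernel of the third map has dimension
\[
h^0(H)-h^0(H-E)=m+1=h^1(E,\O(-m-2)).
\]
The second map is therefore injective, and the first is zero. This is a contradiction.
\end{proof}

\begin{thm}\label{splitting theorem}
In Setting \ref{setting} a splitting exists. That is, there is a subset $J$ such that both $Z_J$ and $Z_{J^c}$ impose independent conditions on $R_{a-1,b-1}$.
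\end{thm}

\begin{proof}
Start with $J=J'=\emptyset$, which is admissible by Lemma \ref{empty lemma}. For $i=1,\ldots,n$ in turn, add $i$ to $J$ if the result is admissible, and otherwise add it to $J'$. By Proposition \ref{exchange} both sets remain admissible, and at the end $J'=J^c$.
\end{proof}

The proof finds a splitting with $n$ rank computations. It depends only on $Z$ and $(a,b)$, so one splitting serves for all $U$.

\section{The implicit equation}\label{determinant section}

Fix a splitting $J$, and write $N=N_J$ and $r=r_J$. Replacing $J$ by $J^c$ if necessary, we assume that $2r\geq d$. Consider the graded $S$-module
\[
M=\bigoplus_{k\in\mathbb{Z}}M_k,\qquad M_k=H^0(N+kH).
\]
We have $M_k=0$ for $k\leq0$. For $k\geq1$, the space $M_k$ consists of the forms of bidegree $(ka-1,kb-1)$ that vanish at $P_i$ to order at least $km_i-1$ if $i\in J$, and to order at least $km_i$ if $i\notin J$.

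\begin{prop}\label{vanishing}
We have $H^1(N+kH)=0$ for every integer $k$.
\end{prop}

\begin{proof}
The set $J^c$ is also a splitting, so by Serre duality and (\ref{duality}) it suffices to treat $k\geq0$. The case $k=0$ is Lemma \ref{basic lemma}, and the case $k=1$ is the admissibility of $J^c$. Let $k\geq2$ and take $L=N+kH$ in (\ref{koszul two}). We have $H^1(L-H)=0$ by induction and $H^2(L-2H)=0$ by Lemma \ref{basic lemma}. Hence $H^1(\I_\Gamma(L))=0$. As $\Gamma$ is finite, this group surjects onto $H^1(L)$.
\end{proof}

Change the basis of $U$ so that $(0:0:0:1)\notin X_U$. Then $p_0,p_1,p_2$ have no common zero on $Y$. Put $A=\K[x_0,x_1,x_2]$.

\begin{prop}\label{free}
As a graded $A$-module, $M\cong A(-1)^r\oplus A(-2)^{d-r}$.
\end{prop}

\begin{proof}
The Koszul complex of $p_0,p_1,p_2$ is exact on $Y$. Twisted by $L=N+kH$, it breaks into the sequences
\begin{equation}\label{koszul three}
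\begin{gathered}
0\longrightarrow\O_Y(L-3H)\longrightarrow\O_Y(L-2H)^3\longrightarrow\G_k\longrightarrow0,\\
0\longrightarrow\G_k\longrightarrow\O_Y(L-H)^3\longrightarrow\O_Y(L)\longrightarrow0.
\end{gathered}
\end{equation}
By Proposition \ref{vanishing}, $M_{k-2}^3$ surjects onto $H^0(\G_k)$, which is the kernel of $M_{k-1}^3\to M_k$. Thus the first Koszul homology $\mathrm{Tor}_1^A(\K,M)$ vanishes. Since $M$ is zero in negative degrees, it is free over $A$. By Lemma \ref{basic lemma} and Proposition \ref{vanishing}, its Hilbert series is
\[
\sum_{k\geq1}\Big(d\binom k2+rk\Big)z^k=\frac{rz+(d-r)z^2}{(1-z)^3},
\]
which determines the degrees of a basis.
\end{proof}

\begin{thm}\label{main theorem}
In Setting \ref{setting}, let $l$ be the dimension of the space of moving planes following $\phi_U$ with blending functions in $M_1=(I_{Z_J})_{a-1,b-1}$, and put $e=l-(2r-d)$. Then $0\leq e\leq d-r$, and the minimal free resolution of $M$ over $S$ is
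\[
0\longrightarrow S(-2)^{l}\oplus S(-3)^{d-r}\overset{\Phi}{\longrightarrow}S(-1)^r\oplus S(-2)^{e}\longrightarrow M\longrightarrow0.
\]
The matrix $\Phi$ is square of size $r+e\leq d$, it has the block form
\[
\Phi=\begin{bmatrix}\text{linear}&0\\ \text{quadratic}&\text{linear}\end{bmatrix},
\]
and $\det\Phi=F^{\deg\phi_U}$ up to a nonzero scalar.
\end{thm}

\begin{proof}
Choose a homogeneous $A$-basis of $M$, and express $p_3$ times each basis element in terms of the basis. The resulting $d$ relations are the rows of a matrix
\[
\Theta=\begin{bmatrix}x_3\mathrm{Id}_r-T_1&-T_0\\ -T_2&x_3\mathrm{Id}_{d-r}-T_1'\end{bmatrix},
\]
where the entries of $T_0$ are scalars, those of $T_1$ and $T_1'$ are linear forms in $A$, and those of $T_2$ are quadratic forms in $A$. Modulo these rows every element of $S^d$ is congruent to an element of $A^d$. Hence $\coker\Theta\cong M$.

The polynomial $F$ annihilates $M$, since $F(p_0,\ldots,p_3)=0$. So $\det\Theta$ is a power of $F$ by Lemma \ref{power lemma}. It is homogeneous and contains the monomial $x_3^d$, so the exponent is $\deg\phi_U$ by (\ref{degree formula}). In particular $\Theta$ gives a graded free resolution
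\[
0\longrightarrow S(-2)^{r}\oplus S(-3)^{d-r}\longrightarrow S(-1)^r\oplus S(-2)^{d-r}\longrightarrow M\longrightarrow0.
\]

Its only scalar block is $T_0$. Let $c=\rk T_0$. Graded row and column operations split off an identity matrix of size $c$ and leave a matrix $\Phi$ with zero scalar block. They change the determinant only by a nonzero scalar. Thus $\Phi$ gives the minimal resolution, which has $r-c$ relations of degree two and $d-r-c$ generators of degree two. The relations of degree two form the kernel of $S_1\otimes M_1\to M_2$. Hence $l=r-c$ and $e=d-r-c$.
\end{proof}

\begin{rem}\label{pure remark}
The matrix $\Phi$ is computed by linear algebra in $M_1$, $M_2$ and $M_3$. If there are exactly $2r-d$ independent moving planes, the least possible number, then $e=0$. In this case $\Phi$ consists of $2r-d$ moving planes and $d-r$ moving quadrics of bidegree $(a-1,b-1)$, and without basepoints it is the matrix of \cite{CGZ00}. Each excess moving plane is compensated by one blending function of bidegree $(2a-1,2b-1)$.
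\end{rem}

As with the matrices of \cite{BBC14}, the rank of $\Phi$ detects multiple points; compare \cite[Question 7.3]{Weaver26}.

\begin{cor}
Let $q\in X_U$ be a point whose fiber under $\pi:Y\to X_U$ is finite. The corank of $\Phi(q)$ is the length of $\pi^{-1}(q)$. If $\phi_U$ is birational, then $X_U$ is singular at $q$ exactly when this corank is at least two.
\end{cor}

\begin{proof}
The sheaf associated to $M$ is $\pi_*\O_Y(N)$. As $\pi$ is finite over a neighborhood of $q$, the fiber of this sheaf at $q$ is $H^0(\pi^{-1}(q),N)$, which proves the first claim. If the length is one, then $\pi$ is an isomorphism over a neighborhood of $q$, so $q$ is a smooth point. Conversely, a finite birational morphism is an isomorphism over the smooth locus.
\end{proof}

\begin{rem}\label{other surfaces}
The surface $\P^1\times\P^1$ and the bundle $\O(a,b)$ may be replaced by any smooth projective surface $Y_0$ and line bundle $H_0$ for which there are acyclic line bundles $N_0,N_0'$ with
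\[
N_0+N_0'=K_{Y_0},\qquad H_0\cdot N_0<0,\qquad H_0\cdot N_0'<0.
\]
Indeed, put $N_J=\sigma^*N_0+E_J$ and $N_J'=\sigma^*N_0'+E_J$, so that $N_J+N'_{J^c}=K_Y$. The proof of Lemma \ref{empty lemma} applies to $N_\emptyset$ and to $N'_\emptyset$, and that of Proposition \ref{exchange} applies to the pair $N_J$, $N'_{J'}$. The results of this section and the next then follow with $r=\chi(N_J+H)$.

For triangular surfaces, take $\O(-1)$ and $\O(-2)$ on $\P^2$. On a smooth toric surface with $H_0$ ample, take the negatives of two complementary connected chains of boundary curves, as in \cite{KD06}.
\end{rem}

\begin{ex}
Suppose $\operatorname{char}\K\neq2$, and let
\[
p_0=s^2v^2,\qquad p_1=t^2u^2,\qquad p_2=s^2u^2,\qquad p_3=stuv+s^2uv.
\]
The base scheme is the double point $Z=2P_1$ at $s=u=0$, which is not a local complete intersection. Here $d=4$, the set $J=\{1\}$ is a splitting, and $M_1$ has basis $sv,tu,su$. Two moving planes and one moving quadric give
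\[
\Phi=\begin{bmatrix}
x_3&-x_0&-x_0\\
x_2-x_1&x_3&-x_3\\
0&x_3^2-x_0x_1-x_0x_2&-2x_0x_1
\end{bmatrix},
\]
and $\det\Phi=(x_3^2-x_0x_1-x_0x_2)^2-4x_0^2x_1x_2$ is the implicit equation.
\end{ex}

\begin{ex}
Let two forms $g_1,g_2\in R_{c,c}$ meet transversally in $2c^2$ points, give each point multiplicity $m\geq2$, and take $a=b=mc+1$. Then $W$ contains $g_1^jg_2^{m-j}R_{1,1}$ for all $j$, so Setting \ref{setting} holds for a general $U\subseteq W$. We have
\[
d=4mc+2,\qquad r_J=2mc+1+m\,(|J|-c^2).
\]
A splitting satisfies $0\leq r_J\leq d$, so $|J|$ differs from $c^2$ by at most $2c$. Thus for $c\geq3$ neither the empty set nor the full set is a splitting, although all the basepoints look alike. The matrix $\Phi$ has size at most $4mc+2$, compared with $2(mc+1)^2$ for the basepoint-free syzygy matrix of the same bidegree.
\end{ex}

\section{The residual resultant}\label{resultant section}

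The splitting also gives a formula that is polynomial in the coefficients of the input forms. Let $\psi$ be the morphism from $Y$ to projective space defined by $W$. The \textit{residual resultant} $\Res_Z$ is the Chow form of the surface $\psi(Y)$. It is the irreducible polynomial on $W^3$ that vanishes at $f=(f_0,f_1,f_2)$ exactly when these sections of $H$ have a common zero on $Y$. Its degree in each $f_j$ is $d/\deg\psi$ \cite[Chapter 3]{GKZ}.

Residual resultants were introduced in \cite{BEM01}. On $\P^1\times\P^1$ they are computed in \cite{DS20}, for local complete intersections, by means of virtual resolutions. The construction below is the two-term case of the resultant complexes of \cite{ESW03,GKZ}. What Theorem \ref{splitting theorem} adds is a line bundle for which the complex has only two terms.

Keep the notation of Section \ref{determinant section}. Fix an affine open cover of $Y$, with \v{C}ech differential $\delta$. By Serre duality $h^2(N-H)=r_{J^c}=d-r$. Let $\eta$ run through cocycles representing a basis of $H^2(N-H)$.

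Since $H^2(N)=0$, we may choose $1$-cochains $\alpha(w)$ with values in $N$, depending linearly on $w\in W$, such that $\delta\alpha(w)=w\eta$. Then $w\alpha(w')-w'\alpha(w)$ is a cocycle with values in $N+H$. Since $H^1(N+H)=0$, it equals $\delta\beta(w\wedge w')$ for a linear map $\beta$ from $\bigwedge^2W$ to $0$-cochains. Put
\[
D_\eta(f)=f_0\,\beta(f_1\wedge f_2)+f_1\,\beta(f_2\wedge f_0)+f_2\,\beta(f_0\wedge f_1).
\]
The terms of $\delta D_\eta(f)$ cancel in pairs. So $D_\eta(f)$ is an element of $M_2$, and it is trilinear and alternating in $f_0,f_1,f_2$.

\begin{thm}\label{resultant theorem}
In Setting \ref{setting}, let $g_1,\ldots,g_r$ be a basis of $M_1$. Express the $3r$ elements $f_jg_k$ and the $d-r$ elements $D_\eta(f)$ in a fixed basis of $M_2$. The resulting matrix is square of size $d+2r$, and its determinant is $\Res_Z(f)^{\deg\psi}$ up to a nonzero scalar.
\end{thm}

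\begin{proof}
We have $\dim M_2=d+2r$ by Lemma \ref{basic lemma} and Proposition \ref{vanishing}, so the matrix is square. Suppose that $f_0,f_1,f_2$ have no common zero on $Y$, and form the sequences (\ref{koszul three}) for them with $k=2$. Since $N$ is acyclic, the first sequence gives
\[
H^0(\G_2)\cong H^1(N-H)=0,\qquad H^1(\G_2)\cong H^2(N-H).
\]
Since $H^1(N+H)=0$, the second then gives an exact sequence
\[
0\longrightarrow M_1^3\overset{f}{\longrightarrow}M_2\longrightarrow H^2(N-H)\longrightarrow0.
\]

We compute the last map on $D_\eta(f)$. Write the middle Koszul map as the cross product with $f$, and put $\alpha=(\alpha(f_0),\alpha(f_1),\alpha(f_2))$. By construction, the image of $D_\eta(f)$ in $H^1(\G_2)$ is represented by $f\times\alpha$. This lifts to $\alpha$, and $\delta\alpha=f\eta$. So $D_\eta(f)$ maps to the class of $\eta$, and the listed elements form a basis of $M_2$.

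The determinant therefore vanishes only where $\Res_Z$ does, so it is a power of $\Res_Z$ up to a nonzero scalar. Its degree in $f_0$ is $r+(d-r)=d$, so the exponent is $\deg\psi$.
\end{proof}

\section{Failure at a non-ordinary basepoint}\label{counterexample section}

We now leave Setting \ref{setting}. Write $x,y,z,w$ for $x_0,\ldots,x_3$, fix $d\geq5$, and put
\[
f=x^{d-1}+y^{d-2}z,\qquad F=wf+z^d.
\]
The polynomial $F$ is irreducible, being linear in $w$ with coprime coefficients. It defines a monoid surface; see \cite{JLP06} for the singularities of such surfaces. With $g=s^{d-1}v^{d-2}+t^{d-1}u^{d-2}$, let $U\subseteq R_{d,d-1}$ be spanned by
\[
p_0=svg,\qquad p_1=tug,\qquad p_2=tvg,\qquad p_3=-t^dv^{d-1}.
\]
Since $f(sv,tu,tv)=vg$, we have $F(p_0,\ldots,p_3)=0$. The map $\phi_U$ is birational onto $V(F)$, because $s/t=p_0/p_2$ and $u/v=p_1/p_2$.

The only basepoint is $t=v=0$. It is not ordinary, since the terms of lowest order there are $v^{d-1}$ and $tv^{d-2}$. In other respects the parameterization is simple: its ideal is locally generated by three elements, and it has the singly graded linear syzygy $vp_1-up_2=0$.

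\begin{thm}\label{counterexample}
Every determinantal formula for $F$ has size at most three and has an entry of degree at least $d-2$. In particular, $F$ is not the determinant of a matrix of linear and quadratic forms.
\end{thm}

\begin{proof}
We list the reflexive modules of rank one over $B=S/(F)$ and then compare Fitting ideals.

\textit{Step 1: the class group.} At a singular point of $V(F)\subseteq\mathbb{A}^4$ we have $f=\partial F/\partial w=0$. Hence $z=0$ and $x=0$, and then $\partial F/\partial z=0$ gives $wy=0$. The singular locus thus has codimension at least two in $V(F)$, so the hypersurface ring $B$ is normal.

The ring $B_f\cong\K[x,y,z]_f$ is factorial, and $\p=(x,z)B$ is the only prime of height one containing $f$. So $\p$ generates the class group of $B$ \cite[II.6.5]{Hartshorne}. The identity
\[
z\,(wy^{d-2}+z^{d-1})=-wx^{d-1}
\]
shows that $x$ is a uniformizer of $B_\p$ and that $z$ has valuation $d-1$. Then $f=-z^d/w$ has valuation $d(d-1)$. Every reflexive $B$-module of rank one is therefore isomorphic to a symbolic power $\p^{(j)}$ with $0\leq j<d(d-1)$.

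\textit{Step 2: a presentation of $\p^{(j)}$.} Let $j>0$, and write $j=\alpha(d-1)+\beta$ with $0\leq\alpha\leq d-1$ and $0\leq\beta\leq d-2$. Consider
\[
\Phi_j=\begin{bmatrix}
z&x^\beta&0\\
-x^{d-1-\beta}&y^{d-2}&z^\alpha\\
0&-z^{d-1-\alpha}&w
\end{bmatrix}.
\]
The signed maximal minors of the first two rows are $x^\beta z^\alpha$, $-z^{\alpha+1}$ and $f$. They generate an ideal $\bb\subseteq S$ with radical $(x,z)$. By the Hilbert--Burch theorem \cite[20.15]{Eisenbud}, these two rows generate the syzygies of $\bb$, and $\bb$ is perfect, hence primary. The third row expresses $F$ in terms of the three generators. So $\coker\Phi_j\cong\bb/(F)=\bb B$. This ideal is $\p$-primary, and the least valuation of a generator is $j$. Hence $\coker\Phi_j\cong\p^{(j)}$.

\textit{Step 3: comparison.} Let $\Phi$ be a determinantal formula for $F$ of size $k$. Its cokernel is a $B$-module of projective dimension one over $S$. It is thus a maximal Cohen--Macaulay module over the normal domain $B$, and so it is reflexive. It has rank one, because $\det\Phi$ is a uniformizer of $S_{(F)}$. Hence $\coker\Phi\cong\p^{(j)}$ for some $j$ as in Step 1.

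As $\Phi$ vanishes at the origin, $k$ is the minimal number of generators of this module there. If $j=0$, then $k=1$ and the only entry has degree $d$. Suppose $j>0$. Then $k\leq3$ by Step 2, and we may again assume $k\neq1$. Write $I_c$ for the ideal of $c\times c$ minors. The invariance of Fitting ideals \cite[20.4]{Eisenbud} gives
\[
I_1(\Phi)=I_{4-k}(\Phi_j).
\]
There are three cases.
\begin{itemize}
\item If $k=3$, then $\Phi_j$ vanishes at the origin, and $I_1(\Phi_j)$ reduces to $(y^{d-2})$ modulo $(x,z,w)$.
\item If $k=2$ and $\beta>0$, then $I_2(\Phi_j)$ reduces to $(y^{d-2}w)$ modulo $(x,z)$.
\item If $k=2$ and $\beta=0$, then $\alpha>0$, and $I_2(\Phi_j)$ reduces to $(x^{d-1})$ modulo $(z,w)$.
\end{itemize}
In each case some entry of $\Phi$ reduces to a nonzero multiple of a monomial of degree at least $d-2$.
\end{proof}

The conclusion concerns the surface alone, so no change of parameterization can avoid it. The smallest case is the quintic $w(x^4+y^3z)+z^5$.

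\section{Open questions}\label{questions section}

The results above leave the following questions unanswered.

\begin{quest}
Can condition (a) of Setting \ref{setting} be removed, so that Theorem \ref{main theorem} holds for all ordinary basepoints? It is used only in Proposition \ref{exchange}.
\end{quest}

\begin{quest}
When $e>0$, the matrix of Theorem \ref{main theorem} uses blending functions of two bidegrees. In Setting \ref{setting}, is there always a square matrix of moving planes and quadrics whose blending functions have a single bidegree?
\end{quest}

\begin{quest}
Theorem \ref{counterexample} does not exclude formulas for $F^2$. Is the equation of every rational surface in $\P^3$ the Pfaffian of a skew-symmetric matrix of linear and quadratic forms?
\end{quest}

\begin{quest}
The surfaces of Section \ref{counterexample section} still have determinantal formulas of sizes two and three. Is there a rational surface in $\P^3$, other than a plane, with no determinantal formula of size greater than one?
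\end{quest}

\end{document}
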